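\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,lmodern}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\mad}{mad}
\newcommand{\eps}{\varepsilon}

\title{The exact threshold for $2$-distance $(\Delta+1)$-coloring\\ of sparse graphs with large maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a $2$-distance coloring, vertices at distance one or two receive different colors. We show that, for large $\Delta$, every graph with maximum degree $\Delta$ and maximum average degree less than $3-\frac{5}{2\Delta+1}$ has a $2$-distance $(\Delta+1)$-coloring, even from lists. This bound is best possible. For every $\Delta\geq 6$ we obtain the same conclusion below $3-\frac{5}{\Delta+4}$, which improves on $\frac{18}{7}$ and on the other known bounds as soon as $\Delta\geq 8$. We also show that lists of size $\Delta+c$ suffice up to maximum average degree $4-\frac{2}{c+1}-O_c(\frac1\Delta)$, which answers a question of Bonamy, L\'ev\^eque and Pinlou.
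\end{abstract}

\section{Introduction}

All graphs are finite and simple unless they are called multigraphs. Two distinct vertices of a graph $G$ are \emph{in conflict} if their distance is at most $2$. A \emph{$2$-distance coloring} gives different colors to vertices in conflict, and $\chi^2(G)$ is the least number of colors in such a coloring. When each vertex $v$ has to take its color from a list $L(v)$, the least list size that always suffices is denoted by $\chi^2_\ell(G)$. The vertices of a closed neighborhood $N[v]$ are pairwise in conflict, so a graph of maximum degree $\Delta$ satisfies $\chi^2_\ell(G)\geq\chi^2(G)\geq\Delta+1$.

Equality holds when $G$ is sparse enough. Sparsity is measured here by the \emph{maximum average degree} $\mad(G)$, the largest value of $2|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$. A planar graph of girth $g$ has $\mad<\frac{2g}{g-2}$, so the values $\frac{18}7$, $\frac83$ and $\frac{14}5$ correspond to girths $9$, $8$ and $7$. See \cite{survey} for a survey.

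A limit on what can be proved comes from a construction of Borodin \textit{et al.}~\cite{bgint}. Let $B_\Delta$ consist of two vertices $u,v$ joined by $\Delta$ internally disjoint paths, one of length $2$ and the others of length $3$. The $\Delta+2$ vertices of $N[u]\cup\{v\}$ are pairwise in conflict, and
\[
\mad(B_\Delta)=\frac{2(3\Delta-1)}{2\Delta+1}=3-\frac5{2\Delta+1}.
\]

On the positive side, Bonamy, L\'ev\^eque and Pinlou~\cite{blp1} proved that $\chi^2_\ell(G)=\Delta+1$ if $\mad(G)<\frac{18}7$ and $\Delta\geq8$. La and Montassier~\cite{lm} used the potential method to reach $\Delta=7$ for ordinary colorings. Cranston and \v{S}krekovski~\cite{cs} proved $\chi^2_\ell(G)=\Delta+1$ for $\Delta\geq6$ and $\mad(G)<2+\frac{4\Delta-8}{5\Delta+2}$, a bound that tends to $\frac{14}5$. Bonamy, L\'ev\^eque and Pinlou~\cite{blp2} then showed that $\mad(G)<3-\eps$ suffices when $\eps\leq\frac1{20}$ and $\Delta\geq 3/\eps^2$. Table~\ref{table} compares these bounds, the best that we know of, with ours.

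\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|}
\hline
$\Delta$ & Previous bound & This paper (lists) & $\mad(B_\Delta)$\\
\hline\hline
$7$ & $2.571$ \cite{lm}; $2.541$ for lists \cite{cs} & $28/11\approx2.545$ & $2.667$\\ \hline
$8$ & $2.571$ \cite{blp1,cs} & $31/12\approx2.583$ & $2.706$\\ \hline
$11$ & $2.632$ \cite{cs} & $8/3\approx2.667$ & $2.783$\\ \hline
$21$ & $2.710$ \cite{cs} & $14/5=2.8$ & $2.884$\\ \hline
large & $3-\sqrt{3/\Delta}$ \cite{blp2} & $3-\frac5{2\Delta+1}$ & $3-\frac5{2\Delta+1}$\\ \hline
\end{tabular}
\caption{Bounds on $\mad$ below which $\Delta+1$ colors suffice.}
\label{table}
\end{table}

Our main result closes the gap for large $\Delta$.

\begin{theorem}\label{main}
There is a constant $\Delta_0$ such that every graph $G$ with maximum degree $\Delta\geq\Delta_0$ and $\mad(G)<3-\frac5{2\Delta+1}$ satisfies $\chi^2_\ell(G)=\Delta+1$.
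\end{theorem}

The graph $B_\Delta$ shows that this is best possible, for ordinary colorings as well. In particular, the function $3/\eps^2$ of \cite{blp2} can be replaced by the optimal one.

\begin{corollary}
For small enough $\eps>0$, the least integer $f$ such that $\mad(G)<3-\eps$ and $\Delta\geq f$ imply $\chi^2_\ell(G)=\Delta+1$ is $\lceil\frac5{2\eps}-\frac12\rceil$.
\end{corollary}

Our $\Delta_0$ is very large. The next theorem covers small degrees, and loses a factor of less than $2$ in the distance to $3$.

\begin{theorem}\label{explicit}
Every graph $G$ with maximum degree $\Delta\geq6$ and $\mad(G)<3-\frac5{\Delta+4}$ satisfies $\chi^2_\ell(G)=\Delta+1$.
\end{theorem}

This improves the earlier bounds for every $\Delta\geq8$, and also for $\Delta=7$ in the case of lists. For ordinary colorings with $\Delta=7$, the bound $\frac{18}7$ of \cite{lm} remains the best one. We do not know whether Theorem~\ref{main} holds with $\Delta_0=5$. It fails for $\Delta=4$, where the threshold is $\frac73$~\cite{blp1}.

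The proof of Theorem~\ref{main} also applies with more colors. Charpentier (see \cite{blp2}) generalized $B_\Delta$ to graphs with $\chi^2=\Delta+c+1$ and $\mad=4-\frac2{c+1}-\Theta_c(\frac1\Delta)$. Bonamy, L\'ev\^eque and Pinlou~\cite[Question~1]{blp2} asked whether $\mad(G)<4-\frac2{c+1}-\eps$ implies $\chi^2_\ell(G)\leq\Delta+c$ for large $\Delta$. They settled the case $c=1$, and Yancey~\cite{yancey} proved the statement for $c\geq3$ with $4-\frac4{c+1}$ in place of $4-\frac2{c+1}$. We give a positive answer for all $c$, with an error term of the optimal order.

\begin{theorem}\label{general}
For every integer $c\geq1$ there is a constant $A_c$ such that every graph $G$ with maximum degree $\Delta\geq1$ and $\mad(G)\leq4-\frac2{c+1}-\frac{A_c}\Delta$ satisfies $\chi^2_\ell(G)\leq\Delta+c$.
\end{theorem}

Theorem~\ref{explicit} is proved by discharging. As in \cite{blp2}, the only structures short of charge are certain subdivided trees. They are counted in \cite{blp2} with an edge-coloring theorem of Borodin, Kostochka and Woodall~\cite{bkw}. We replace this step by a lemma that allows only two trees per vertex of degree $\Delta$.

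For the other theorems we color the graph directly. The difficulty is to color the last few neighbors of a vertex of degree close to $\Delta$. La and Montassier~\cite{lm} do this by adding paths that force some vertices further away to get different colors, and they use the potential to check that these paths keep the graph sparse. We borrow the idea of imposing such constraints, but we choose them at random, so that no vertex receives many of them. The exact density matters only when two vertices are joined by almost $\Delta$ paths of length $3$. This yields the following stronger form of Theorem~\ref{main}.

\begin{theorem}\label{strong}
Let $k$ be large enough, and let $G$ be a graph with maximum degree at most $k$ and $\mad(G)\leq3-\frac{12}{5k}$. Then $\chi^2_\ell(G)\leq k+1$ unless $G$ contains $B_k$ as a subgraph.
\end{theorem}

Theorem~\ref{main} follows, since $\frac5{2k+1}\geq\frac{12}{5k}$ for $k\geq12$.

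For a real number $a$, the \emph{potential} of a graph $H$ is $\rho_a(H)=a|V(H)|-|E(H)|$, as in \cite{ky,lm}. Thus $\mad(G)\leq2a$ if and only if every subgraph of $G$ has nonnegative potential. Section~\ref{sec2} collects the consequences of this that we need. Theorem~\ref{explicit} is proved in Section~\ref{sec3}, and Theorems~\ref{general} and~\ref{strong} in Section~\ref{sec4}. Throughout, colors are integers and ``coloring'' means $2$-distance coloring from the given lists.

\section{Elementary consequences of the potential function}\label{sec2}

\begin{lemma}\label{parents}
If $\mad(G)\leq4-\frac2{c+1}$, then we can give some vertices $x$ a \emph{parent} $p(x)\in N(x)$ so that every vertex has at most $2c+1$ neighbors that are not its children.
\end{lemma}

\begin{proof}
Replace each edge by $c+1$ parallel edges. Every vertex set $S$ now spans at most $(2c+1)|S|$ edges. By Hakimi's theorem~\cite{hakimi}, this multigraph has an orientation with all outdegrees at most $2c+1$. Put $p(x)=y$ if all copies of $xy$ leave $x$; there is at most one such $y$. If a neighbor $x$ of $y$ is not a child of $y$, then some copy of $xy$ leaves $y$.
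\end{proof}

\begin{lemma}\label{dominate}
Let $u$ be a vertex, $X\subseteq N(u)$ a nonempty set, and $T$ a set of $t\geq1$ vertices outside $N[u]$. If every vertex of $X$ is in conflict with every vertex of $T$, then $\mad(G)\geq4-\frac2{t+1}-\frac{4(t+1)}{|X|}$.
\end{lemma}

\begin{proof}
Let $a=\mad(G)/2$. We may assume that $a\leq2-\frac1{t+1}$. For each $x\in X$ and $v\in T$ fix a shortest path from $x$ to $v$; it avoids $u$. Let $H$ be the union of these $t|X|$ paths and of the edges from $u$ to $X$.

An edge from $X$ to $X\cup T$ is the first edge of at most one path for each $v\in T$, so of at most $t$ paths. Every path that does not start with such an edge has a middle vertex $m\notin X\cup T$. If $m$ has $q$ neighbors in $X$ and $r$ neighbors in $T$ in the graph $H$, then it lies on at most $qr$ paths. Together with its edges, it lowers the potential by
\[
q+r-a\ \geq\ (q-1)+(r-1)+\frac1{t+1}\ \geq\ \frac{qr}{t+1},
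\]
where we used $qr=(q-1)r+(r-1)+1$ and $r\leq t$. Hence each path accounts for a loss of at least $\frac1{t+1}$, and
\[
0\leq\rho_a(H)\leq(t+1)a+(a-1)|X|-\frac{t|X|}{t+1}\leq 2(t+1)-\Big(2-\frac1{t+1}-a\Big)|X|.\qedhere
\]
\end{proof}

The next lemma is the only place where we use that $B_k$ is excluded.

\begin{lemma}\label{twins}
Let $G$ satisfy the hypotheses of Theorem~\ref{strong} and contain no $B_k$. Then there are disjoint pairs of vertices, called \emph{twins}, such that twins are not in conflict with each other and the following hold.
\begin{enumerate}[(i)]
\item If $d(u)=k$ and $v\notin N[u]$ is in conflict with at least $0.995k$ neighbors of $u$, then $v$ has a twin in $N[u]$. For a given $v$ there is at most one such $u$.
\item Every vertex has at most $16$ neighbors that have a twin.
\item If two twins lie outside $N[u]$, then fewer than $0.99k$ neighbors of $u$ are in conflict with at least one of them.
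\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps=2.4/k$, $a=(3-\eps)/2$ and $\rho=\rho_a$.

\emph{Ears.} Let $H$ be a subgraph containing a vertex $u$ and a set $T$ disjoint from $N[u]$. Let $X$ be a set of neighbors $x$ of $u$ such that $ux\notin E(H)$ and $x$ is within distance $2$ of $T$. For each $x\in X$ in turn, walk from $u$ to $x$ and then along a shortest path to $T$. Stop upon reaching the current subgraph, and add this \emph{ear} to it. An ear is \emph{long} if it has two inner vertices, in which case it ends in $T$ and lowers $\rho$ by $\eps$. Any other ear is \emph{short} and lowers $\rho$ by more than $\eps+0.49$.

\emph{Definition of the twins.} Call $\{u,v\}$ a \emph{bundle} if $u$ and $v$ are joined by at least $0.99k$ internally disjoint paths of length $3$. The union $H_0$ of these paths has $\rho(H_0)<3-0.99\cdot2.4=0.624$. So $H_0$ is induced, as one more edge would make its potential negative.

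If $u$ and $v$ have no common neighbor, we make $\pi=\{u,v\}$ a pair of twins and put $H_\pi=H_0$.

Suppose that they have a common neighbor $w$. Adding the path $uwv$ to $H_0$ gives a graph $H_1$ with $\rho(H_1)<0.124$. If $d(u)=k$, then $u$ has a neighbor $z$ that is not in conflict with $v$. Indeed, otherwise we could add $k-1$ ears from $u$ to the path $uwv$, with $T=\{v\}$. As $\rho(uwv)<2.5$ and $(k-1)\eps>2.39$, none of these ears is short, so we would obtain $B_k$. We make $\pi=\{v,z\}$ a pair of twins and put $H_\pi=H_1+uz$. If $d(v)=k$, we do the same with $u$ and $v$ exchanged. The two pairs obtained in this way are disjoint.

In all cases $\rho(H_\pi)<\frac58$. Moreover, only $u$ and $v$ have degree more than $2$ in $H_\pi$, and every cycle of $H_\pi$ contains both of them and has length at least $5$.

\emph{Graphs $H_\pi$ and $H_{\pi'}$ that come from different bundles are vertex-disjoint.} Suppose that $F=H_\pi\cap H_{\pi'}$ is nonempty, and let $\pi$ come from $\{u,v\}$. Then
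\[
\rho(F)=\rho(H_\pi)+\rho(H_{\pi'})-\rho(H_\pi\cup H_{\pi'})<\tfrac54.
\]
A nonempty forest has potential at least $a>\frac54$. A subgraph of $H_\pi$ with exactly one cycle has potential at least $5(a-1)>\frac54$. So $F$ has at least two cycles, and $u$ and $v$ have degree at least $3$ in $F\subseteq H_{\pi'}$. Thus $\pi'$ also comes from $\{u,v\}$. In particular, all the pairs of twins are disjoint.

(i) Start from the two isolated vertices $u,v$ and add at least $0.995k$ ears from $u$, with $T=\{v\}$. If $j$ of them are short, then $0\leq3-0.995\cdot2.4-0.49j$, so $j\leq1$. Hence $\{u,v\}$ is a bundle, and it gives $v$ a twin in $N[u]$. Disjointness shows that $u$ is unique.

(ii) A bundle yields at most four vertices with a twin. If a vertex $m$ had $17$ such neighbors, it would have a neighbor in each of five disjoint graphs $H_\pi$, four of which avoid $m$. These four graphs, $m$, and four edges would have potential less than $\frac32+4(\frac58-1)=0$.

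(iii) Let $\pi$ be a pair of twins outside $N[u]$. Each vertex of the bundle of $\pi$ has a vertex of $\pi$ in its closed neighborhood, so $u$ is not in this bundle. Hence at most two edges of $H_\pi$ contain $u$. If (iii) failed, we could add at least $0.99k-2$ ears from $u$ to $H_\pi\cup\{u\}$, with $T=\pi$. The potential would then be less than $\frac58+\frac32-(0.99k-2)\eps<0$.
\end{proof}

\section{Proof of Theorem~\ref{explicit}}\label{sec3}

\paragraph{Notation.} Let $k\geq6$, $\eps=\frac5{k+4}$ and $\sigma=1-\eps$. Suppose that some graph with maximum degree $k$ and $\mad<3-\eps$ has no coloring from certain lists of size $k+1$. Choose a subgraph $G$ and a set $W\subseteq V(G)$ such that $W$ cannot be colored when conflicts are measured in $G$, with $|V(G)|+|E(G)|+|W|$ minimum. Then every proper subset of $W$ can be colored. Also, a vertex outside $W$ has degree at least $2$ and has all its neighbors in $W$.

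A \emph{connector} is a vertex of degree $2$ outside $W$. For any other vertex $x$, let $t(x)$ be the number of connectors adjacent to $x$, and let $n(x)=d(x)-t(x)$. Each $x\in W$ is in conflict with at least $k+1$ vertices of $W$, so
\begin{equation}\label{degree}
t(x)+\sum_y n(y)\geq k+1,
\end{equation}
where the sum is over the neighbors $y$ of $x$ that are not connectors. In particular $n(x)\geq1$ and $d(x)\geq2$. We also use the following terms.
\begin{itemize}
\item A vertex $x$ is a \emph{hub} if $n(x)=k$. It is \emph{pendant} if $n(x)=1$, and then its only neighbor that is not a connector is its \emph{host}.
\item $\Phi$ is the multigraph on $W$ that has, for each connector, an edge joining its two neighbors.
\item A \emph{weak tree} is a component of $\Phi$ that is a tree and whose vertices are all pendant.
\end{itemize}
A weak tree has at least two vertices, and by \eqref{degree} the host of each of its leaves is a hub.

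\subsection{Structural properties of $G$}

We begin with a general coloring lemma. Its last step extends the contraction of two consecutive paths used in \cite{lm}.

\begin{lemma}\label{forest}
Let $F$ be a forest whose vertex set is partitioned into \emph{parts}, each declared \emph{tight} or \emph{loose}. Each vertex $x$ of a part $K$ has a list $\Lambda(x)$ of at least $|K|$ integers, and of at least $|K|+1$ integers if $K$ is loose. Each edge $xy$ carries a condition $\phi(x)-\phi(y)\neq s_{xy}$. Suppose that every set $\mathcal K$ of tight parts meets at least $2|\mathcal K|$ components of $F$. Then there is a choice of $\phi(x)\in\Lambda(x)$ that is injective on each part and satisfies all the conditions.
\end{lemma}

\begin{proof}
We use induction on $|V(F)|$. Suppose that a vertex $x$ is isolated, or is a leaf in a loose part. Delete $x$, declare the rest of its part loose, apply induction, and choose $\phi(x)$ last. So we may assume that every component has a leaf in a tight part.

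Suppose next that some nonempty proper subset $\mathcal K$ of the tight parts meets exactly $2|\mathcal K|$ components. Let $F_1$ be the union of these components and let $F_2=F-F_1$. By the hypothesis, no other tight part is contained in $F_1$. So induction applies to $F_1$, where we declare tight only the parts of $\mathcal K$. Now remove from each list in $F_2$ the colors already used in its part. A set $\mathcal K'$ of tight parts outside $\mathcal K$ meets at least $2|\mathcal K\cup\mathcal K'|-2|\mathcal K|=2|\mathcal K'|$ components of $F_2$. So induction applies to $F_2$ as well.

In the remaining case, we use that there are more components than tight parts. Some tight part $K$ contains leaves $x,x'$ of two different components. Let $y,y'$ be their neighbors, and write the conditions of these edges as $\phi(x)\neq\phi(y)+s$ and $\phi(x')\neq\phi(y')+s'$. We may assume that $|\Lambda(x)|=|\Lambda(x')|=|K|$. Delete $x$ and $x'$, declare the rest of $K$ loose, and add the edge $yy'$ with the condition
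\begin{equation}\label{shift}
(\phi(y)+s)-(\phi(y')+s')\neq\textstyle\sum\Lambda(x)-\sum\Lambda(x').
\end{equation}
The result is a forest. Every nonempty set $\mathcal K$ of remaining tight parts met at least $2|\mathcal K|+1$ components and loses at most one, so induction applies.

Let $Y$ be the set of colors on $K\setminus\{x,x'\}$. Both $x$ and $x'$ have an available color. We can finish unless each has exactly one and it is the same color $\alpha$. In that case $\Lambda(x)$ is the disjoint union of $Y$, $\{\alpha\}$ and $\{\phi(y)+s\}$, and likewise for $x'$. This contradicts \eqref{shift}.
\end{proof}

Let $h$ be the number of hubs, $w$ the number of weak trees, and $w_2$ the number of weak trees with two vertices. The second bound below is standard (see \cite{cs,lm}).

\begin{lemma}\label{count}
We have $w\leq2h$ and $w_2\leq h$.
\end{lemma}

\begin{proof}
Let $\mathcal T$ be a nonempty family of weak trees and $X$ the set of their vertices. Color $W\setminus X$. A vertex $x\in X$ with host $u$ is in conflict, within $W$, only with its neighbors in $\Phi$ and with vertices of $N[u]\cap W$. The latter set has at most $n(u)+1$ elements.

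Group the vertices of $X$ into parts according to their hosts. A vertex in the part $K$ with host $u$ has at least $|K|+k-n(u)$ available colors. We declare $K$ tight if $u$ is a hub, and loose otherwise. There is one exception: if the host $u$ of $x$ is itself in $X$, then $x$ is the host of $u$, and we take $\{x,u\}$ as a loose part. Every conflict within $X$ now lies in a part or is an edge of $\Phi$.

For a family $\mathcal T$, let $N(\mathcal T)$ be the set of hubs that host one of its vertices. If $w>2h$, choose a minimal nonempty family $\mathcal T$ with $|\mathcal T|\geq2|N(\mathcal T)|$. Let $\mathcal K$ be a nonempty set of tight parts. By minimality, at most $2(|N(\mathcal T)|-|\mathcal K|)$ trees of $\mathcal T$ miss $\mathcal K$, so at least $2|\mathcal K|$ trees meet it. Lemma~\ref{forest}, with all $s_{xy}=0$, extends the coloring to $W$. This is a contradiction.

View each weak tree with two vertices as an edge between their hosts. If $w_2>h$, this multigraph on the hubs has a cycle, possibly of length $1$ or $2$. Let $\mathcal T$ consist of its edges. Each vertex of $X$ has two available colors, and the conflicts within $X$ form a single edge or an even cycle. Even cycles are $2$-choosable~\cite{ert}, so the coloring again extends.
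\end{proof}

\subsection{Discharging rules}

Give each vertex $v$ the charge $d(v)-2-\sigma$. The total is negative because $\mad(G)<3-\eps$. Put
\[
g(1)=0,\qquad g(n)=\sigma\min\Big\{1,\frac{n-2}{k-3}\Big\}\quad\text{for }n\geq2,
\]
and note that $\frac\sigma{k-3}\leq\eps$.

We assign each edge of $\Phi$ to one of its ends. In each component, fix a spanning tree and a root as follows. If the component has a vertex that is not pendant, such a vertex is the root. Otherwise, if some edge $e$ lies outside the spanning tree, one end of $e$ is the root and $e$ is assigned to its other end. Otherwise the component is a weak tree and the root is arbitrary. Each tree edge is assigned to its end closer to the root, and the remaining edges are assigned arbitrarily. Thus a pendant vertex $x$ is assigned at most $t(x)-1$ edges, unless it is the root of a weak tree.

\begin{itemize}
\item[\textbf{R1}] Each connector receives $\sigma$ from the vertex to which its edge is assigned.
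\item[\textbf{R2}] Each vertex $y$ that is not a connector gives $g(n(y))$ to each neighbor that is not a connector.
\end{itemize}

\subsection{Verifying that the total charge is non-negative}

Connectors end with charge $0$. Let $x$ be any other vertex, and write $n=n(x)$ and $t=t(x)$. If $n\leq2$, then $x\in W$, so \eqref{degree} applies.

\medskip\noindent\textbf{Case 1: $n\geq3$.} The final charge is at least $f(n)=n-2-\sigma-ng(n)$. The function $f$ is concave on $[3,k-1]$. Since $k\geq6$, we have $f(3)=\eps-\frac{3\sigma}{k-3}\geq0$ and $f(k-1)=k\eps-3\geq0$. So the final charge is nonnegative for $n\leq k-1$. A hub ends with at least $f(k)=(k+1)\eps-3=2-3\eps$.

\medskip\noindent\textbf{Case 2: $n=2$.} The two neighbors $y_1,y_2$ in \eqref{degree} satisfy $n(y_1)+n(y_2)-4\geq k-3-t$. Hence $x$ receives at least $\sigma-\frac{t\sigma}{k-3}\geq\sigma-t\eps$. Its final charge is at least $(t-\sigma)-t\sigma+(\sigma-t\eps)=0$.

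\medskip\noindent\textbf{Case 3: $n=1$.} The host $u$ of $x$ has $n(u)\geq k+1-t$. So $x$ receives $\sigma$ if $t=1$, and at least $\sigma-(t-2)\eps$ if $t\geq2$. Its initial charge, less the payment for $t-1$ connectors, is $(t-1)\eps-\sigma$. Thus $x$ ends with at least $0$ if $t=1$ and at least $\eps$ if $t\geq2$, except that the root of a weak tree pays a further $\sigma$.

\medskip
Therefore a weak tree has total charge at least $-\sigma=-(1-2\eps)-\eps$ if it has two vertices, and at least $\eps-\sigma=-(1-2\eps)$ otherwise. Since $\eps\leq\frac12$, Lemma~\ref{count} shows that the total charge is at least
\[
(2-3\eps)h-(1-2\eps)w-\eps w_2\geq0.
\]
This contradiction proves Theorem~\ref{explicit}.

\section{Proof of Theorems~\ref{general} and~\ref{strong}}\label{sec4}

\paragraph{Notation.} Fix $c\geq1$. We take $k$ large in terms of $c$, and the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $c$. Let $G$ have maximum degree at most $k$, and let each list $L(v)$ have size $k+c$. We construct a coloring $\phi$ in each of two settings.
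\begin{itemize}
\item[(A)] $\mad(G)<4-\frac2{c+1}-\frac{8(c+1)100^c}k$. Here no vertex has a twin.
\item[(B)] $c=1$, $\mad(G)\leq3-\frac{12}{5k}$, and $G$ contains no $B_k$. Here twins are given by Lemma~\ref{twins}.
\end{itemize}
Setting (B) gives Theorem~\ref{strong}. Setting (A) gives Theorem~\ref{general}, since a large $A_c$ makes that statement vacuous for small $\Delta$.

Choose parents by Lemma~\ref{parents}, and then leave every vertex that has a twin without a parent. By Lemma~\ref{twins}(ii), each vertex has at most $b=2c+17$ neighbors that are not its children. Put
\[
C_0=2000b^3,\qquad D=10^5(b+1),\qquad C=C_0+D.
\]

\subsection{Structural properties of $G$}

\begin{lemma}\label{order}
The set $V(G)$ can be partitioned into a sequence of \emph{blocks}, each of which is one of the following:
\begin{enumerate}[(a)]
\item a single vertex without a twin, in conflict with at most $0.999k+C_0$ vertices of earlier blocks;
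\item a pair of twins, each in conflict with at most $C_0$ vertices of earlier blocks;
\item a \emph{batch}, that is, a set $X$ of at least $0.996k$ children of a vertex $u$, each in conflict with at most $C_0$ vertices of earlier blocks outside $N[u]$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to find a last block in any nonempty set $R\subseteq V(G)$ that does not separate twins. For $x\in R$, let $e(x)$ be the number of vertices $y\in R\setminus N[p(x)]$ in conflict with $x$, where $N[p(x)]=\emptyset$ if $x$ has no parent.

We count these ordered pairs $(x,y)$. Fewer than $4|R|$ of them are adjacent. Any other pair has a common neighbor $m\neq p(x)$. If $m=p(y)$, then there are at most $b$ choices of $x$ for each $y$. Otherwise neither $x$ nor $y$ is a child of $m$. Also $m$ fails to be a child of at least one of $x$ and $y$. So there are at most $b|R|$ choices of $m$, each giving at most $b^2$ pairs. Altogether
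\[
\sum_{x\in R}e(x)\leq(4+b+b^3)|R|\leq2b^3|R|.
\]
Call $x$ \emph{light} if $e(x)\leq C_0$. Fewer than $0.001|R|$ vertices of $R$ are not light.

Two light twins form a block of type (b). If there are no such twins, then more than $0.998|R|$ vertices are light and have no twin. Such a vertex $x$ forms a block of type (a) unless $|N[p(x)]\cap R|>0.999k$. So we may assume that each of them has a parent with at least $0.999k-b-1$ children in $R$. Different vertices have disjoint sets of children. Hence, for one of these parents, a proportion at least $0.998$ of its children in $R$ are light. These light children form a batch.
\end{proof}

We call $u$ the \emph{center} of the batch $X$. A vertex is the center of at most one batch. For $x\in X$, let $A(x)$ be the set of vertices of earlier blocks outside $N[u]$ that are in conflict with $x$. Thus $|A(x)|\leq C_0$. If $y\in A(x)$, then $x$ is adjacent to $y$, or to a neighbor of $y$ other than $p(x)$. Therefore
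\begin{equation}\label{load}
\text{each vertex $y$ lies in at most $(b+1)k$ of the sets $A(x)$.}
\end{equation}

For a set $K$ of vertices, let $X_K=\{x\in X:K\subseteq A(x)\}$. A \emph{group} of $X$ with \emph{kernel} $K$ is a set $\Gamma\subseteq X_K$ such that $|\Gamma|\geq10^{-2c-3}k$ and each $y\notin K$ lies in $A(x)$ for at most $|\Gamma|/100$ vertices $x\in\Gamma$.

\begin{lemma}\label{types}
Every batch $X$ is of one of the following types.
\begin{enumerate}[Type 1:]
\item $X$ has a group whose kernel has fewer than $c$ elements.
\item We are in setting (B), and $X$ has groups with kernels $\{v\}$ and $\{v'\}$, where $v$ and $v'$ are distinct and are not twins of each other.
\item We are in setting (B), and $X$ has a group with kernel $\{v\}$, where $|X_{\{v\}}|\geq0.995k$.
\end{enumerate}
\end{lemma}

\begin{proof}
In setting (A), take a largest set $K$ with $|K|\leq c$ and $|X_K|\geq100^{-|K|}|X|$. Lemma~\ref{dominate} shows that $|K|<c$. By maximality, $X_K$ is a group with kernel $K$.

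In setting (B), call $v$ \emph{popular} if $|X_{\{v\}}|\geq10^{-5}k$. Lemma~\ref{dominate} with $t=2$ gives $|X_{\{v,y\}}|\leq36$ for all $y\neq v$. So $X_{\{v\}}$ is a group with kernel $\{v\}$ whenever $v$ is popular.

Consider the vertices $x\in X$ such that $A(x)$ contains no popular vertex. If there are at least $10^{-3}k$ of them, they form a group with empty kernel. Otherwise at least $0.995k$ vertices of $X$ have a popular vertex in $A(x)$. By Lemma~\ref{twins}(iii), the set of popular vertices is then not a pair of twins. So either two popular vertices are not twins of each other, or there is exactly one popular vertex.
\end{proof}

Fix a type for each batch, together with its one or two groups. From now on, ``group'' refers only to these. For each batch of Type 2, join $v$ and $v'$ by a \emph{link}. By \eqref{load}, each vertex is on at most $D$ links. The \emph{petal} of a vertex $x$, in a group with kernel $K$, consists of $A(x)\setminus K$ and the vertices linked to $x$. It has at most $C$ elements.

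\subsection{Choosing the vertices to be colored last}

\emph{Reserve} each vertex of $G$ independently with probability $k^{-1/2}$. Then \emph{select} each reserved vertex independently with probability $k^{-0.4}$. A vertex of a group is \emph{special} for that group if it is selected and no vertex of its petal is reserved.

\begin{lemma}\label{random}
With positive probability, all of the following hold.
\begin{enumerate}[(a)]
\item Each batch has at least $k^{0.45}$ reserved vertices and at most $k^{0.2}$ selected vertices.
\item Each vertex lies in a petal of at most $k^{0.2}$ selected vertices.
\item For each group and each vertex $y$, at least $C$ special vertices of the group have a petal containing neither $y$ nor its twin.
\end{enumerate}
\end{lemma}

\begin{proof}
We have one bad event for each batch in (a), for each vertex in (b), and for each group in (c). By \eqref{load}, each event depends on the status of $O(k)$ vertices, and each vertex affects $O(k)$ events. So each event is mutually independent of all but $d=O(k^2)$ others. By the Lov\'asz Local Lemma (see \cite{mr}), it is enough that each has probability at most $\frac1{4d}$. We show that each has probability $O(k^{-4})$.

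The expected counts in (a) and (b) are $\Omega(k^{1/2})$ for reserved vertices and $O(k^{0.1})$ for selected vertices. So Chernoff's bound deals with these events.

For (c), let $\Gamma$ be a group of a batch $X$. Let $\omega(y)$ be the proportion of vertices of $\Gamma$ whose petal contains $y$. Then $\omega(y)\leq\frac1{100}+\frac D{|\Gamma|}\leq\frac1{50}$ and $\sum_y\omega(y)\leq C$. First reveal the status of the vertices outside $X$. Let
\[
Z=\sum\omega(y_1)\cdots\omega(y_8),
\]
where the sum is over ordered $8$-tuples of distinct reserved vertices outside $X$. We have $\mathbb EZ\leq C^8k^{-4}$. If the reserved vertices outside $X$ have total weight at least $\frac12$, then $Z\geq(\frac12-\frac7{50})^8$. By Markov's inequality this has probability $O(k^{-4})$. So we may assume that at least half of the vertices of $\Gamma$ have no reserved petal vertex outside $X$.

Fix $y$. Among these vertices, at least $|\Gamma|/3$ have a petal containing neither $y$ nor its twin. Since each vertex is on at most $D$ links, we can greedily choose $\Omega(k)$ of them so that the sets formed by a chosen vertex and the vertices linked to it are pairwise disjoint. Any petal vertex of $x$ inside $X$ is linked to $x$. Hence the chosen vertices are special independently, each with probability at least $\frac12k^{-0.9}$. The probability that fewer than $C$ of them are special is $\exp(-\Omega(k^{0.1}))$. Only $O(k)$ vertices $y$ need to be considered, so a union bound completes the proof.
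\end{proof}

Fix such an outcome. In each group choose one special vertex as its \emph{representative}.

\subsection{Coloring rules}

In addition to being a $2$-distance coloring, $\phi$ will satisfy four rules.
\begin{itemize}
\item[\textbf{C1}] For each batch of Type 2, let $x$ and $x'$ be the representatives of the groups with kernels $\{v\}$ and $\{v'\}$. Then $\phi(v)-\phi(v')\neq\sum L(x)-\sum L(x')$.
\item[\textbf{C2}] For each batch of Type 3 whose center has degree $k$, let $x$ be the representative of its group and $\{v\}$ the kernel. Let $z$ be the twin of $v$, which exists by Lemma~\ref{twins}(i). Then $\phi(z)=\phi(v)$ or $\{\phi(z),\phi(v)\}\not\subseteq L(x)$.
\end{itemize}
Let $x$ be special for a group with kernel $K$. The \emph{terms} of $x$ are the expressions $\phi(y)$ for $y\in A(x)\setminus K$, and the expressions $\phi(y)+s$ such that an instance of \textbf{C1} reads $\phi(x)\neq\phi(y)+s$. There are at most $C$ terms, and the vertex $y$ of each of them is in the petal of $x$. For any two distinct special vertices $x,x'$ of the same group we require:
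\begin{itemize}
\item[\textbf{C3}] A term $\phi(y)+s$ of $x$ and a term $\phi(y')+s'$ of $x'$ have different values, provided that $y'$ is neither $y$ nor its twin.
\item[\textbf{C4}] If $|L(x)\setminus L(x')|\leq2C$, then no term of $x$ has its value in $L(x)\setminus L(x')$.
\end{itemize}

We enforce each instance of a rule when the last of its vertices is colored. Rule \textbf{C1} forbids at most $D$ colors at any vertex. Rules \textbf{C3} and \textbf{C4} involve only unreserved vertices. By Lemma~\ref{random}(a) and (b), they forbid $O(k^{0.4})$ colors at any vertex. No instance of \textbf{C1} or \textbf{C3} involves both vertices of a pair of twins. By Lemma~\ref{twins}(i), a pair of twins is subject to at most two instances of \textbf{C2}.

\subsection{Verifying that each block can be colored}

We color the blocks in order.

\medskip\noindent\textbf{Case 1: a single vertex.} At most $0.999k+C+O(k^{0.4})<k$ colors are forbidden.

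\medskip\noindent\textbf{Case 2: a pair of twins.} Here $c=1$. Apart from \textbf{C2}, each of the two vertices has $O(k^{0.4})$ forbidden colors. So their sets $L_1,L_2$ of available colors have size at least $0.9k$. If these sets meet, give both twins the same color.

Otherwise $|L_1\cup L_2|\geq1.8k$. Let $\Lambda$ and $\Lambda'$ be the lists that occur in \textbf{C2} for this pair, taking the empty set for a missing one. The sets $P=(L_1\cup L_2)\setminus\Lambda$ and $P'=(L_1\cup L_2)\setminus\Lambda'$ have size at least $0.8k-1$. If they share a color, we use it on the twin for which it is available and color the other twin with any available color. If not, then $|P\cup P'|>k+1$, so $P\cup P'$ meets both $L_1$ and $L_2$. We can then color one twin from $P$ and the other from $P'$. In both cases \textbf{C2} holds.

\medskip\noindent\textbf{Case 3: a batch $X$ with center $u$.} Let $S$ be the set of vertices that are special for a group of $X$. By Lemma~\ref{random}(c), $|S|\geq C$.

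First color the unreserved vertices of $X$. Each has at most $(k-k^{0.45})+C+O(k^{0.4})\leq k$ forbidden colors. Next color the reserved vertices outside $S$. They are not subject to \textbf{C3} or \textbf{C4}, so each has at most $(k-|S|)+C\leq k$ forbidden colors.

It remains to color $S$. No link joins two vertices of $S$. Let $Y_0$ be the set of colors now used on $N[u]$. For $x\in S$, let $M(x)$ be the set of colors that appear on $A(x)$ or are forbidden at $x$ by \textbf{C1}, so that $|M(x)|\leq C$. We need distinct representatives for the sets $L(x)\setminus(Y_0\cup M(x))$, $x\in S$.

Suppose that there are none. By Hall's theorem, there is a set $I\subseteq S$ for which the union $U$ of these sets has $|U|<|I|$. Put $Y=Y_0\cup U$. As $|Y_0|\leq d(u)+1-|S|$, we have
\begin{equation}\label{hall}
|Y|\leq d(u)-|S\setminus I|\qquad\text{and}\qquad L(x)\setminus Y\subseteq M(x)\ \text{ for all }x\in I.
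\end{equation}
It follows that, for all $x\in I$,
\begin{equation}\label{size}
c+|S\setminus I|\leq|L(x)\setminus Y|\leq C.
\end{equation}
In particular, $I$ misses fewer than $C$ vertices of $S$. Also, for $x,x'\in I$, the inequality $|Y|\leq|L(x')|$ gives $|Y\setminus L(x')|\leq|L(x')\setminus Y|\leq C$, and so $|L(x)\setminus L(x')|\leq2C$.

\begin{claim}\label{kernel}
If $x\in I$ is special for a group with kernel $K$, then $L(x)\setminus Y\subseteq\phi(K)$.
\end{claim}

\begin{proof}
Suppose that $\alpha\in L(x)\setminus Y$ and $\alpha\notin\phi(K)$. By \eqref{hall}, $\alpha$ is the value of a term $\phi(y)+s$ of $x$. By Lemma~\ref{random}(c), some $x'\in I$ is special for the same group and has a petal containing neither $y$ nor its twin. Rule \textbf{C4} gives $\alpha\in L(x')$. By \eqref{hall} again, $\alpha$ is then the value of a term of $x'$. This contradicts \textbf{C3}.
\end{proof}

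Each group of $X$ has a special vertex in $I$. So \eqref{size} and Claim~\ref{kernel} give $|K|\geq c+|S\setminus I|$ for each kernel $K$. This rules out Type 1.

For Types 2 and 3 we have $c=|K|=1$, so $I=S$. Let $x$ be the representative of a group with kernel $\{v\}$. Then $|L(x)|=k+1$, $|Y|\leq d(u)\leq k$ and $L(x)\setminus Y\subseteq\{\phi(v)\}$. Hence
\[
d(u)=k,\qquad\phi(v)\notin Y,\qquad L(x)=Y\cup\{\phi(v)\}.
\]

If $X$ is of Type 2, the same holds for $x'$ and $v'$. So $\sum L(x)-\sum L(x')=\phi(v)-\phi(v')$, contrary to \textbf{C1}.

If $X$ is of Type 3, the twin $z$ of $v$ lies in $N[u]$ by Lemma~\ref{twins}(i). It was colored together with $v$, before $X$, so $\phi(z)\in Y_0\subseteq Y$. Thus $\phi(z)$ and $\phi(v)$ are distinct colors of $L(x)$, contrary to \textbf{C2}.

Therefore $S$ can be colored, and so can every block. This proves Theorems~\ref{general} and~\ref{strong}, and with them Theorem~\ref{main}.

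\end{document}
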